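# Calderón couples of rearrangement invariant spaces without separation hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for an arbitrary pair of rearrangement invariant spaces to be a Calderón couple. It is an averaged form of an inequality for disjoint sequences, which we call the shift inequality. When one of the spaces is $L_p$, $1\le p\le\infty$, the shift inequality itself is necessary and sufficient, whatever the other space may be. This extends to every $p$ Kalton's classification of the Calderón partners of $L_\infty$. We also show that for general pairs the averaging cannot be omitted.

## 1. Introduction

For a compatible pair $(X,Y)$ of Banach spaces put $K(t,f)=\inf\{\|x\|_X+t\|y\|_Y:f=x+y\}$. An operator on $X+Y$ is *admissible* if it is bounded on both spaces, and $\|T\|$ is the larger of its two norms. The pair is a *Calderón couple* if the inequality $K(t,g)\le K(t,f)$, for all $t$, forces $g=Tf$ with $T$ admissible. For such a pair the K-method produces all interpolation spaces [3].

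The basic examples are $(L_1,L_\infty)$ ([4], [8]) and pairs of weighted $L_p$-spaces [11]. For weighted lattices the property has been related to decomposability by Cwikel [5] and by Cwikel, Nilsson and Schechtman [6]; see [12], [1] and [2] for later developments.

The closest earlier work is that of Kalton [7], who posed the problem of characterizing the Calderón couples of rearrangement invariant (r.i.) spaces. Let $E_X$ be the sequence space formed by the functions in $X$ that are constant on each interval $[2^n,2^{n+1})$. Kalton calls $X$ *stretchable* or *compressible* if $E_X$ has the right-shift or the left-shift property. His theorem is that $(X,Y)$ is a Calderón couple exactly when $X$ is stretchable and $Y$ is compressible, under any one of three hypotheses:

- the Boyd indices satisfy $q_X<p_Y$;
- $Y=L_\infty$;
- $X$ is $p$-concave, and $Y$ is $p$-convex with nontrivial concavity.

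Each hypothesis puts $X$ and $Y$ on opposite sides of some $L_p$. The support of a vector then determines where its K-functional bends. This fails in general, so we order vectors by their K-functionals instead of their supports.

Let $(E,F)$ be a pair of sequence spaces with Köthe duals $E^*,F^*$. Put
$$K^*(t,w)=K(1/t,w;E^*,F^*),\qquad \pi(u,w)=\sup_{t>0}K(t,u)K^*(t,w).$$
A finite sequence $(u_n,w_n)$ of pairs of nonzero, nonnegative, finitely supported sequences is a *separated system* if:

- the $u_n$ are disjoint, and so are the $w_n$;
- there are intervals $[r_n,s_n]$ with $2s_n\le r_{n+1}$ such that $K(t,u_n)$ and $tK^*(t,w_n)$ are linear for $t\le r_n$ and constant for $t\ge s_n$.

The *shift inequality* is the assertion that, for some $C$ and all separated systems,
$$\sum_n\pi(u_n,w_n)\le C\Big\|\sum_nu_n\Big\|_Z\Big\|\sum_nw_n\Big\|_{Z^*}\qquad(Z=E,F).\tag{S}$$
The *averaged shift inequality* is the assertion that
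$$\sum_n\pi(u_n,w_n)\le C\,\mathbb E\min\big(\|U\|_E\|W\|_{E^*},\ \|U\|_F\|W\|_{F^*}\big)\tag{AS}$$
whenever $U,W$ are random finitely supported sequences, on a finite probability space, with $\mathbb E\,U\otimes W=\sum u_n\otimes w_n$. Taking $U=\sum\pm u_n$ and $W=\sum\pm w_n$, with the same random signs, gives (S).

We prove three results.

- An arbitrary pair $(X,Y)$ of r.i. spaces is a Calderón couple if and only if $(E_X,E_Y)$ satisfies (AS) (Theorem 5.1).
- For every r.i. space $X$ and every $1\le p\le\infty$, the pair $(X,L_p)$ is a Calderón couple if and only if it satisfies (S) (Theorem 5.2). No assumption is made on the indices, convexity or concavity of $X$. The same holds with a Lorentz space in place of $L_p$.
- There are r.i. spaces on $[0,1]$ which satisfy (S) and do not form a Calderón couple (Theorem 6.4).

Thus the natural conjecture that (S) characterizes all Calderón couples is false. We do not determine every pair for which (S) is sufficient.

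Several tools are borrowed. The gliding hump in Theorem 3.2 is modelled on [7, Theorem 4.2]. Discretization of K-functionals along sparse sequences, and the duality between orbits and nuclear norms, are standard ([3], [9]). Lemma 6.1 is a variant of Roberts's construction of needle points [10].

As in [7], all r.i. spaces and Köthe sequence spaces have the Fatou property. A *vector* is a nonnegative finitely supported sequence. We write $\rho(u)=\|u\|_E/\|u\|_F$ and
$$J(t,u)=\max(\|u\|_E,t\|u\|_F),\qquad J^*(t,w)=\max(\|w\|_{E^*},\|w\|_{F^*}/t).$$
The norms $K^*(t,\cdot)$ and $J^*(t,\cdot)$ are dual to $J(t,\cdot)$ and $K(t,\cdot)$ respectively. Constants implied by $\lesssim$ depend at most on the couple.

The shift by $l$ places is $\tau_l$, and $\kappa_\pm(E)=\lim\|\tau_{\pm n}\|_E^{1/n}$. The space $E$ has the right-shift property (RSP) if $\|\sum y_n\|\le C\|\sum x_n\|$ for all successive blocks $x_1<y_1<x_2<\cdots$ with $\|y_n\|\le\|x_n\|$. Reversing the order gives (LSP).

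We shall use the following consequence of averaging over signs. If $(M_n)$ and $(M'_n)$ are two families of disjointly supported multipliers bounded by one, then
$$\Big\|\sum M'_nTM_n\Big\|\le\|T\|.\tag{1}$$

## 2. The shift inequality

Fix a pair $(E,F)$ of Köthe sequence spaces. A vector $u$ is *$t$-low* if $K(t,u)=\|u\|_E$, and *$t$-high* if $K(t,u)=t\|u\|_F$. The first property persists as $t$ increases, and the second as $t$ decreases. To *split $u$ at $t$* is to choose vectors $a,b$ with $u=a+b$ and $K(t,u)=\|a\|_E+t\|b\|_F$. Then $a$ is $t$-low and $b$ is $t$-high.

We say that $u$ is *confined* to $[r,s]$ if it is $r$-high and $s$-low. Every vector is confined to some interval. For $r\le t\le s$, we say that $u$ is *localized at $t$ in $[r,s]$* if
$$r\|u\|_F\le K(t,u),\qquad t\|u\|_E\le sK(t,u).$$
A vector confined to $[r,s]$ is localized at each point of $[r,s]$. If $u$ is localized at $t$ in $[r,s]$, $v\le u$, and $K(t,v)\ge K(t,u)/M$, then $v$ is localized at $t$ in $[r/M,Ms]$.

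For a functional $w$, these terms refer to the pair $(E^*,F^*)$, the point $1/t$ and the interval $[1/s,1/r]$. So in a separated system both $u_n$ and $w_n$ are confined to $[r_n,s_n]$. If $u,w$ are confined to $[r,s]$, then $\pi(u,w)$ is attained in $[r,s]$. Evaluating at the endpoints gives
$$r\|u\|_F\|w\|_{E^*}\le\pi(u,w),\qquad \|u\|_E\|w\|_{F^*}\le s\,\pi(u,w).\tag{2}$$

The *multiplicity* of a finite family of intervals is the largest number of them meeting a single interval $[\tau,2\tau]$. Replacing each $[r,s]$ by $[r/M,Ms]$ multiplies it by $O(1+\log M)$. A family of multiplicity $m$ can be divided into $km$ subfamilies in which consecutive intervals satisfy $r_{n+1}>2^ks_n$.

**Lemma 2.1.** *Let $u$ be a vector and $0<r\le t\le s$. There is a vector $v\le u$, confined to $[r,s]$, with $K(t,u-v)\le K(r,u)+(t/s)K(s,u)$.*

*Proof.* Minimize
$$\|a\|_E+r\|v\|_F+(t/s)\|v\|_E+t\|b\|_F$$
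over decompositions $u=a+v+b$ into vectors. Moving part of $v$ into $a$ cannot lower this sum, so $v$ is $r$-high. Moving part of $v$ into $b$ cannot lower it either, so $v$ is $s$-low. Let $u=a_r+b_r=a_s+b_s$ be splittings at $r$ and $s$. The competitor $v=b_r\wedge a_s$ shows that the minimum is at most $K(r,u)+(t/s)K(s,u)$. ∎

**Lemma 2.2.** *Let finitely many nonzero $u_n,w_n$ be localized at $t_n$ in intervals $[r_n,s_n]$ of multiplicity $m$. There are vectors $u'_n\le u_n$, $w'_n\le w_n$ which form at most $10m$ separated systems and satisfy*
$$\pi(u'_n,w'_n)\ge\tfrac1{16}K(t_n,u_n)K^*(t_n,w_n).$$

*Proof.* We may assume $r_{n+1}\ge2^{10}s_n$ and look for a single system. Choose $\lambda_n>0$ so that the numbers $c_n=\lambda_nK(t_n,u_n)$ satisfy $c_{n+1}=32c_ns_n/t_n$. Then
$$c_n\le\|\lambda_nu_n\|_E\le\frac{c_{n+1}}{32},\qquad \frac{c_n}{t_n}\le\|\lambda_nu_n\|_F\le\frac{c_{n-1}}{32\,t_{n-1}}.$$
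Hence $K(t_n,\sum_{k\ne n}\lambda_ku_k)\le c_n/2$. The sets $A_n=\{\lambda_nu_n>\sum_{k\ne n}\lambda_ku_k\}$ are disjoint, and $K(t_n,u_n\chi_{A_n})\ge K(t_n,u_n)/2$.

Apply Lemma 2.1 to $u_n\chi_{A_n}$ and $[r_n/8,8s_n]$. The loss is at most $K(t_n,u_n)/4$, and this gives $u'_n$. Treat $w_n$ in the same way in the dual pair. ∎

**Corollary 2.3.** *Assume (S). If $u_n\le u$ and $w_n\le w$ are localized at $t_n$ in intervals of multiplicity $m$, then*
$$\sum K(t_n,u_n)K^*(t_n,w_n)\lesssim m\|u\|_Z\|w\|_{Z^*}\qquad(Z=E,F).$$

In particular (S) is preserved by equivalent lattice norms. Both (S) and (AS) are unchanged by a common weight, and by passage to $(E^*,F^*)$.

## 3. Calderón couples of sequence spaces

**Lemma 3.1.** *Let $f,g,h$ be nonzero vectors with $K(t,g)\le K(t,f)$ for all $t$. There is a separated system with $u_n\le f$, $w_n\le h$ and $\langle g,h\rangle\lesssim\sum\pi(u_n,w_n)$.*

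*Proof.* Let $g$ be confined to $[t_0,t_*]$, with $t_0<t_*$. The four functions
$$K(t,f),\qquad t/K(t,f),\qquad 1/K^*(t,h),\qquad tK^*(t,h)$$
are continuous and nondecreasing. Let $t_{n+1}$ be the first point where all four are at least four times their values at $t_n$. If there is no such point below $t_*$, put $t_{n+1}=t_*$ and stop. Except at the last step $t_{n+1}\ge16t_n$, so we reach $t_N=t_*$.

Split $g=a_n+b_n$ at $t_n$, with $a_0=b_N=0$, and put $g_n=b_n\wedge a_{n+1}$. Then $g\le2\sum_{n<N}g_n$. Estimating $J(t_n,g_n)$ and $J(t_{n+1},g_n)$ gives
$$\langle g_n,h\rangle\le\min\Big(K(t_{n+1},f)K^*(t_n,h),\ \frac{t_{n+1}}{t_n}K(t_n,f)K^*(t_{n+1},h)\Big).$$
One of the four functions grows by a factor at most four on $[t_n,t_{n+1}]$. Hence $\langle g_n,h\rangle\le4\max(P_n,P_{n+1})$, where $P_n=K(t_n,f)K^*(t_n,h)$.

For $1\le n\le N-2$, Lemma 2.1 gives $f_n\le f$ and $h_n\le h$, confined to $[t_{n-1},t_{n+1}]$, with $K(t_n,f_n)K^*(t_n,h_n)\ge P_n/4$. Apply Lemma 2.2 to these. Each remaining $P_n$ is at most $\pi(f,h)$, and $(f,h)$ is itself a separated system. We have obtained a bounded number of systems, and we take the one with the largest sum. ∎

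**Theorem 3.2.** *For any pair $(E,F)$ of Köthe sequence spaces the following are equivalent:*

1. *$(E,F)$ is a Calderón couple.*
2. *There is $C$ such that every separated system admits an operator $T$ with $\|T\|\le C$ and $\langle Tu_n,w_n\rangle\ge\pi(u_n,w_n)$ for all $n$.*
3. *$(E,F)$ satisfies (AS).*

*Proof.* $1\Rightarrow2$. Let $\gamma(\mathcal S)$ be the least possible norm of $T$ for a system $\mathcal S$. By (1), $\gamma$ is subadditive when a system is divided into subsystems. A rank one operator shows that $\gamma\le1$ for a single pair.

Suppose $\gamma$ is unbounded. Only boundedly many intervals of a system meet a given compact subset of $(0,\infty)$. By discarding these and passing to a residue class of indices, we choose systems $\mathcal S_k$ inductively so that:

- $\gamma(\mathcal S_k)\ge k$;
- each interval of $\mathcal S_k$ is separated by a factor at least $4^k$ from all other intervals of $\mathcal S_1,\dots,\mathcal S_k$.

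List all these pairs as $(u_n,w_n)$ in the order of their intervals, with $n$ running over an interval of $\mathbb Z$. Normalize so that $\pi(u_n,w_n)=1$, attained at $t_n$. After replacing $(u_n,w_n)$ by suitable $(\lambda_nu_n,w_n/\lambda_n)$, we have by (2)
$$\|u_n\|_E\|w_{n+1}\|_{E^*}=\|u_{n+1}\|_F\|w_n\|_{F^*}=\epsilon_n\le(s_n/r_{n+1})^{1/2}\le\tfrac12.$$
Put $c_n=K(t_n,u_n)=1/K^*(t_n,w_n)$. Then
$$c_n\le\|u_n\|_E\le\epsilon_nc_{n+1},\qquad c_{n+1}/t_{n+1}\le\|u_{n+1}\|_F\le\epsilon_nc_n/t_n.$$

Choose vectors $v_n$ with $J(t_n,v_n)=c_n$ and $\langle v_n,w_n\rangle=1$. The series $f=\sum u_n$ and $g=\sum v_n$ converge in $E+F$, and
$$K(t,g)\le\sum c_n\min(1,t/t_n)\le4K(t,f).$$
So $g=Tf$ for an admissible $T$. Estimate $\sum_{m<n}u_m$ in $E$ and $\sum_{m>n}u_m$ in $F$. This gives
$$\langle Tu_n,w_n\rangle\ge1-2\|T\|(\epsilon_{n-1}+\epsilon_n),$$
where a missing $\epsilon$ is zero. For large $k$ the right side is at least $1/2$ throughout $\mathcal S_k$. Hence $\gamma(\mathcal S_k)\le2\|T\|$, a contradiction.

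$2\Rightarrow3$. We have $\sum\pi(u_n,w_n)\le\sum\langle Tu_n,w_n\rangle=\mathbb E\langle TU,W\rangle$.

$3\Rightarrow1$. First work on a finite set of coordinates. The dual unit ball of the admissible operators is the convex hull of the tensors $U\otimes W$ for which the minimum in (AS) is at most one. Thus each separated system admits $T$ with $\|T\|\le C$ and $\sum\langle Tu_n,w_n\rangle\ge\sum\pi(u_n,w_n)$.

Let $f,g,h$ and the system be as in Lemma 3.1. Apply (1) with the multipliers $u_n/f$ and $w_n/h$. We obtain $T'$ with $\|T'\|\lesssim1$ and $\langle T'f,h\rangle\ge\langle g,h\rangle$. The set $\{Tf:\|T\|\le C'\}$ is compact, convex and solid. By separation it contains $g$, for a fixed $C'$.

Now let $f,g\in E+F$ satisfy $K(t,g)\le K(t,f)$. We may take them nonnegative. A finite truncation $g'$ of $g$ is confined to some $[r,s]$. By the Fatou property and Dini's theorem, some finite truncation $f'$ of $f$ satisfies $K(t,g')\le2K(t,f')$ on $[r,s]$. By concavity the same holds for all $t$. So $g'=T_{g'}f$ with $\|T_{g'}\|\le2C'$. Take a coordinatewise limit of these operators along an ultrafilter as $g'\uparrow g$. It is admissible by the Fatou property, and it maps $f$ to $g$. ∎

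The pair $(E,F)$ is *exponentially separated* if $\rho(e_{m+n})\ge c2^{\beta n}\rho(e_m)$ for all $n\ge0$ and some $c,\beta>0$. For these pairs (S) is a criterion without the further hypotheses of [7, Theorem 4.5].

**Proposition 3.3.** *An exponentially separated pair is a Calderón couple if and only if it satisfies (S).*

*Proof.* Only sufficiency remains. Summing geometric series shows that $\rho(v)\lesssim\tau$ if $v$ is supported in $\{i:\rho(e_i)\le\tau\}$, and $\rho(v)\gtrsim\tau$ if $v$ is supported in the complement. The dual pair behaves in the same way.

Take a separated system with $\pi(u_n,w_n)$ attained at $t_n\in[r_n,s_n]$. Put $B_n=\{i:r_n/M<\rho(e_i)\le Ms_n\}$. For a large fixed $M$, restriction to $B_n$ retains half of $K(t_n,u_n)$ and half of $K^*(t_n,w_n)$. Choose vectors $x_n,y_n$ on $B_n$ norming these restrictions, with $J^*(t_n,x_n)=J(t_n,y_n)=1$.

Every vector or functional on $B_n$ is localized at $t_n$ in a bounded enlargement of $[r_n,s_n]$. So Corollary 2.3 bounds the operator $Tu=4\sum\langle u,x_n\rangle y_n$, and Theorem 3.2 applies. ∎

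## 4. Couples with $\ell_p$

In this section $F=\ell_p$, $q$ is conjugate to $p$, and $(E,F)$ is assumed to satisfy (S) until Theorem 4.5. The difficulty is that a functional norming a vector at one scale may also norm vectors at distant scales.

Fix disjoint vectors $f_1,\dots,f_N$ confined to intervals $[r_n,s_n]$ with $2s_n\le r_{n+1}$. Fix $t_n\in[r_n,s_n]$, and suppose $K(t_n,f_n)=1$. Then $\|f_n\|_p\le1/r_n$ and $\|f_n\|_E\le s_n/t_n$.

Given a vector $u$, call a sequence $(\xi_n)$ *$m$-simple* if its nonzero terms have the form $K(t_n,v_n)$, where the $v_n\le u$ are localized at $t_n$ in intervals of multiplicity at most $m$. The *cost* of $\xi\ge0$ is the infimum of $\sum\theta_jm_j$ over all bounds $\xi\le\sum\theta_j\xi^j$, where $\theta_j\ge0$ and $\xi^j$ is $m_j$-simple.

**Proposition 4.1.** *There are vectors $x_n$ with $\langle f_n,x_n\rangle\gtrsim1$ such that, for every vector $u$, the sequence $(\langle u,x_n\rangle)_n$ has cost $\lesssim1$.*

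We assume $p>1$ in the next three lemmas and treat $p=1$ afterwards.

Call a compact interval $I\subset(0,\infty)$ *flat* if there is a vector $\psi$, with $\|\psi\|_{E^*}\le1$, such that each $t\in I$ admits a vector $w_t\le\psi$ with
$$\|w_t\|_q\le64t,\qquad K^*(t,w_t)\ge1/512.$$
Such a $w_t$ is localized at $t$ in $[2^{-9}t,2^{15}t]$.

Put $\mu_0=t_N$. Let $\mu_{k+1}=2^{-i}\mu_k$, where $i\ge1$ is least such that $[2^{-i}\mu_k,\mu_k]$ is not flat. If there is no such $i$, put $\mu_j=0$ for all $j>k$. We call the intervals $(\mu_{k+1},\mu_k]$ *blocks*.

**Lemma 4.2.** *There is $0<c_1\le1$ with the following property. Let $v_n$ be disjoint vectors, with supports $A_n$, localized at points $\tau_n$ of one block in intervals of multiplicity $m$. Then there is a vector $x$ on $\bigcup A_n$ with*
$$\|x\|_{E^*}\le1,\qquad\|x\chi_{A_n}\|_q\le\tau_n,\qquad\langle v_n,x\rangle\ge c_1K(\tau_n,v_n)/m.$$

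*Proof.* Normalize $K(\tau_n,v_n)=1$. By duality and the minimax theorem, it suffices to prove
$$\sum c_n\lesssim m\Big(\|a\|_E+\sum\tau_n\|b\chi_{A_n}\|_p\Big)$$
whenever $c_n\ge0$ and $\sum c_nv_n=a+b$ with $a,b\ge0$. This is clear for the indices with $\tau_n\|b\chi_{A_n}\|_p\ge c_n/2$. For the others $K(\tau_n,a\chi_{A_n})\ge c_n/2$, so $a\chi_{A_n}$ is localized in a doubled interval.

Let the block be $(\mu_{k+1},\mu_k]$. At most $m$ of these indices have $\tau_n\le2\mu_{k+1}$, and each contributes at most $2\|a\|_E$. The remaining $\tau_n$ lie in one flat interval. For them, apply Corollary 2.3 to $a\chi_{A_n}\le a$ and $w_{\tau_n}\le\psi$. ∎

Let $x$ be a vector with $\|x\|_{E^*}\le1$. Put $g=x^{q-1}$ on its support and $g=0$ elsewhere. For nonempty $A\subset\operatorname{supp}x$ put
$$\sigma(A)=\|x\chi_A\|_q,\qquad R(A)=\|g\chi_A\|_E/\sigma(A)^q.$$
Then $\sigma(A)^q=\langle g\chi_A,x\rangle$ is a measure, and $\|g\chi_A\|_p=\sigma(A)^{q-1}$. Hence $R(A)\ge1$ and $\rho(g\chi_A)=R(A)\sigma(A)$. An upper bound for $R$ passes to disjoint unions.

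If $R(B)\ge R_0$ for all nonempty $B\subset A$, then
$$K(\tau,g\chi_A)\ge\tfrac14\min\big(R_0,\tau/\sigma(A)\big)\,\sigma(A)^q.\tag{3}$$
Indeed, in any splitting of $g\chi_A$, one summand is at least $g/2$ on half the measure of $A$.

Given $0<r_*\le\mu_0$, define the *depth* $\delta(\tau)=\#\{k:\tau\le\mu_k\le r_*\}$. Note that $\delta(r_*)\le1$ and $\delta(\tau/2)\le\delta(\tau)+1$.

**Lemma 4.3.** *For $0<\epsilon<1$ there is a set $D$ with $\sigma(D)\le2\epsilon r_*$ such that*
$$R(A)\ge c_\epsilon2^{\delta(\rho(g\chi_A))}$$
*for all nonempty $A\subset\operatorname{supp}x\setminus D$. Here $c_\epsilon>0$ depends only on $\epsilon$.*

*Proof.* Let $\mu_k$ be the first term not exceeding $\epsilon r_*$. We construct increasing sets $D_j$, with $D_0=\emptyset$, such that for nonempty $A$ outside $D_j$,
$$\sigma(A)\le2^{-j}\mu_{k+j}\quad\Longrightarrow\quad R(A)\ge2^j.\tag{4}$$
Given $D_j$, write $R_0=2^j$, $\mu=\mu_{k+j}$ and $\mu'=\mu_{k+j+1}$. Take a maximal disjoint family of nonempty sets $B_i$ outside $D_j$ with $R_0\sigma(B_i)\le\mu'/2$ and $R(B_i)<2R_0$. Adjoin them to $D_j$ to form $D_{j+1}$. We claim that $R_0\sigma(\bigcup B_i)\le\mu$.

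If not, some subfamily has a union $A$ with $\mu/2\le R_0\sigma(A)\le\mu$. By (3) and (4) there is a vector $\psi$ on $A$ with
$$\|\psi\|_{E^*}\le1,\qquad\|\psi\|_q\le\mu,\qquad\langle g\chi_A,\psi\rangle\ge R_0\sigma(A)^q/4.$$
Call $B_i\subset A$ good if
$$\langle g\chi_{B_i},\psi\rangle\ge R_0\sigma(B_i)^q/8\qquad\text{and}\qquad\|\psi\chi_{B_i}\|_q\le64R_0\sigma(B_i).$$
Since $R(B_i)<2R_0$, the first condition holds on at least $1/16$ of the measure of $A$. The second fails on at most $1/32$ of it. So the union of the good sets has $R_0\sigma\ge\mu/64$.

For each $t\in[\mu',\mu]$ we can therefore find a union $B$ of good sets with $t/64\le R_0\sigma(B)\le t$. Put $w_t=\psi\chi_B$. Then $\|w_t\|_q\le64t$. Also $J(t,g\chi_B)\le64R_0\sigma(B)^q$, whence $K^*(t,w_t)\ge1/512$. Thus $[\mu',\mu]$ is flat, contrary to its definition. This proves the claim, and $D=\bigcup D_j$ has $\sigma(D)\le2\mu_k$.

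Suppose now that $A$ avoids $D$ and $\rho(g\chi_A)\le\mu_{k+j}$. If $2^{i-1}\le R(A)<2^i$ with $i<j$, then $\sigma(A)\le2^{-i}\mu_{k+i}$, which contradicts (4). Hence $R(A)\ge2^{j-1}$. At most $1+\log_2(1/\epsilon)$ of the $\mu_i$ lie in $(\epsilon r_*,r_*]$, so the lemma follows. ∎

We now define $x_n$. Divide the indices into *groups* according to the block containing $t_n$. For a given group let $r_*$ be its smallest $r_n$, and use the corresponding depth.

Lemma 4.2 gives $x$ with $\langle f_n,x\rangle\ge c_1/2$ throughout the group. Remove from $x$ the set $D$ of Lemma 4.3, with $\epsilon=c_1/16$. Remove also, from each $\operatorname{supp}f_n$, the set where $f_n<(c_1/8)t_n^{-q}g$. Each removal lowers $\langle f_n,x\rangle$ by at most $c_1/8$. Let $x_n$ be what remains of $x$ on $\operatorname{supp}f_n$. Then $\langle f_n,x_n\rangle\ge c_1/4$.

Let $z_n$ be the sum of the $x_m$ with $m\le n$ in the group of $n$. We have
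$$\|z_n\|_{E^*}\le1,\qquad\|z_n\|_q\le2t_n,\qquad\|g\chi_{\operatorname{supp}z_n}\|_E\lesssim t_n^{q-1}s_n.\tag{5}$$
For a vector $u$ define, with $\sup\emptyset=0$,
$$\alpha_n=\sup\{2^{-\delta(\rho(v))/2}\|v\|_E:\ 0\ne v\le u,\ v\text{ is }t_n\text{-low}\},$$
$$\beta_n=\sup\{\min(1,s_n/\rho(v))^{1/(2q)}\,t_n\|v\|_p:\ 0\ne v\le u,\ v\text{ is }t_n\text{-high}\}.$$

**Lemma 4.4.** *$\langle u,z_n\rangle\lesssim\alpha_n+\beta_n$.*

*Proof.* Drop the index $n$. Put $\Phi=\langle u,z\rangle$ and $r_\circ=c_1r_*/8$.

For $\lambda\in2^{\mathbb Z}$ consider the level sets $\{\lambda g\le u<2\lambda g\}$ in $\operatorname{supp}z$. Among those with $2^{l-1}<\sigma\le2^l$, if there are any, let $A_l$ be the one with the largest $\lambda$, say $\lambda_l$. Put $u_l=\lambda_lg\chi_{A_l}$ and $\sigma_l=\sigma(A_l)\le2t$. Summing geometric series gives
$$\Phi\lesssim\sum_l\langle u_l,z\rangle,\qquad\langle u_l,z\rangle=\sigma_l\|u_l\|_p=\lambda_l\sigma_l^q\le\Phi.$$

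Fix $0<\epsilon<1$. We have two estimates:
$$t\|b\|_p\le\epsilon\Phi+C_\epsilon(t/\sigma_l)^{1/2}\beta\qquad\text{if }b\le u_l\text{ is }t\text{-high};\tag{6}$$
$$\|a\|_E\le\epsilon\Phi+C_\epsilon\alpha\qquad\text{if }a\le u\text{ is }t\text{-low and }r_\circ\|a\|_p\le3\Phi.\tag{7}$$
Indeed, if $t\|b\|_p>\epsilon\Phi$, then (5) gives $\rho(b)\lesssim\epsilon^{-1}(t/\sigma_l)^qs$. If $\|a\|_E>\epsilon\Phi$, then $\rho(a)\ge\epsilon r_\circ/3$, so the depth of $\rho(a)$ is bounded in terms of $\epsilon$.

We divide the indices $l$ into three classes.

*First class: $\sigma_l\ge r_\circ$.* Over these indices $r_\circ\sum\|u_l\|_p\le3\Phi$. Take them in increasing order, and split $a_{l^-}+u_l=a_l+b_l$ at $t$. Here $a_{l^-}$ is the preceding low part, initially zero. By (6) and (7),
$$t\|b_l\|_p\le\|a_{l^-}\|_E+K(t,u_l)\lesssim\epsilon\Phi+C_\epsilon(t/\sigma_l)^{1/2}(\alpha+\beta).$$
The vector $b_l$ is supported on $\bigcup_{l'\le l}A_{l'}$, so $\langle b_l,z\rangle\lesssim\sigma_l\|b_l\|_p$. The sum of the $u_l$ equals the last $a_l$ plus the sum of the $b_l$. Therefore this class contributes $\lesssim\epsilon\Phi+C_\epsilon(\alpha+\beta)$.

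Now suppose $\sigma_l<r_\circ$, and let $i_l$ be least with $2^{i_l}\sigma_l\ge r_\circ$. For $i=1,\dots,i_l$ in turn, remove from what remains of $A_l$ a maximal subset $A_l^i$ with $R(A_l^i)\le2^i$ (empty if there is none). Call the final remainder $A'_l$. By maximality, nonempty subsets of $A_l^i$ have $R\ge2^{i-1}$, and those of $A'_l$ have $R\ge2^{i_l}$.

*Second class: $\sigma(A'_l)^q\ge\sigma_l^q/2$.* By (3), $K(r_\circ,u_l)\ge r_\circ\|u_l\|_p/8$. Split $u_l=a+b$ at $t$. Either $\|b\|_p\ge\|u_l\|_p/16$, or $\|a\|_E\ge r_\circ\|u_l\|_p/16$. In the latter case $\rho(a)\ge r_\circ/16$, so $r_\circ\|u_l\|_p\lesssim\alpha$. Using (6) in the former case, we get
$$\langle u_l,z\rangle\lesssim(\sigma_l/r_\circ)\alpha+(\sigma_l/t)\epsilon\Phi+C_\epsilon(\sigma_l/t)^{1/2}\beta.$$
This sums to $\lesssim\epsilon\Phi+C_\epsilon(\alpha+\beta)$.

*Third class: the remaining $l$.* For each of them choose $i$ with $\sigma(A_l^i)^q\ge\sigma_l^q/(4i^2)$. Put $v_l=\lambda_lg\chi_{A_l^i}$ and $\tau_l=\rho(v_l)$. Then
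$$\langle u_l,z\rangle\lesssim i^22^{-i}\|v_l\|_E,\qquad 2^i\sigma_l/(8i^2)\le\tau_l\le2^i\sigma_l<2r_\circ.$$
By (3), $K(\tau_l,v_l)\ge\|v_l\|_E/8$. So $v_l$ is localized at $\tau_l$ in $[\tau_l/8,8\tau_l]$. Lemma 4.3 gives $\delta(\tau_l)\le i+C$.

Fix $i$. The corresponding $\tau_l$ lie in $O(i)$ blocks, and their intervals have multiplicity $O(i)$. Divide these indices into $O(i^2)$ families, each of multiplicity one and with its $\tau_l$ in a single block.

For one family put $V=\sum v_l$ and $\Sigma=\sum\|v_l\|_E$. Lemma 4.2 gives $x'$ with $\|x'\|_{E^*}\le1$, $\|x'\|_q\le4r_\circ$ and $\langle V,x'\rangle\ge c_1\Sigma/8$. Split each $v_l$ at $\tau_l$ if desired; what we need is a $t$-low part of $V$ of comparable norm. To obtain it, first set aside the at most three indices with $\tau_l>r_\circ/4$. For each of these, the low part $a$ of $v_l$ at $t$ and the high part $b$ satisfy $\|v_l\|_E/8\le\|a\|_E+\tau_l\|b\|_p$ with $t\|b\|_p\le\|v_l\|_E$. We may assume $c_1\le1/4$, so $\tau_l\le t/16$. Then $\|a\|_E\ge\|v_l\|_E/16$, and hence $\|v_l\|_E\lesssim\alpha$.

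Form $V$, $\Sigma$ and $x'$ from the other indices of the family. Now $\|x'\|_q\le r_\circ/2$. Split $V=a+b$ at $t$. Since $r_*\le t$,
$$\langle b,x'\rangle\le r_\circ\Sigma/(2t)\le c_1\Sigma/16.$$
Thus $\|a\|_E\ge c_1\Sigma/16$ and $\rho(a)\gtrsim\min\tau_l$. It follows that $\Sigma\lesssim2^{i/2}\alpha$. The third class therefore contributes $\lesssim\sum_ii^42^{-i/2}\alpha\lesssim\alpha$.

Altogether $\Phi\le C\epsilon\Phi+C_\epsilon(\alpha+\beta)$, with $C$ independent of $\epsilon$. Take $\epsilon$ small. ∎

*Proof of Proposition 4.1 for $p>1$.* Put $\xi_n=\langle u,x_n\rangle$. Consider first the indices with $\beta_n\ge\alpha_n$, for which $\xi_n\lesssim\beta_n$. If $\beta_n>0$, choose $v_n$ attaining $\beta_n$ within a factor two. Let $j\ge0$ be least with $\rho(v_n)\le2^js_n$. Then $\xi_n\lesssim2^{-j/(2q)}K(t_n,v_n)$, and $v_n$ is localized at $t_n$ in $[t_n,2^js_n]$. For fixed $j$ these intervals have multiplicity $O(j+1)$. The cost of this part is $\lesssim\sum(j+1)2^{-j/(2q)}\lesssim1$.

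Within a group, $\alpha_n$ is nondecreasing. Divide its remaining indices into *cells* $\{n:2^i\le\alpha_n<2^{i+1}\}$. Lemma 4.4, applied to the last index of a cell, gives $\sum\xi_n/\alpha_n\lesssim1$ over that cell. Choose one index at random from each cell. We see that this part of $\xi$ is bounded by a constant times an average of sequences having, in each cell, a single nonzero term $\alpha_n$. It is enough to bound the cost of one such sequence.

For each selected $n$ choose a $t_n$-low $v_n\le u$ with $2^{-j/2}\|v_n\|_E\ge\alpha_n/2$, where $j=\delta(\rho(v_n))$. Choose $r'_n$ with $K(r'_n,v_n)=\|v_n\|_E/2$. Then $\rho(v_n)/2\le r'_n<t_n$. The high part $v'_n$ of $v_n$ at $r'_n$ is localized at $t_n$ in $[r'_n,2t_n]$, and
$$\alpha_n\le4\cdot2^{-j/2}K(t_n,v'_n).$$
It remains to show that for fixed $j$ these intervals have multiplicity $O(j+1)$. Suppose those with indices $n_1<\dots<n_k$, $k>5$, meet $[\tau,2\tau]$. Then $t_{n_1}\ge\tau/2$ and $r'_{n_k}\le2\tau$.

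If the indices belong to one group, note that $t_{n_5}\ge4r'_{n_k}$. So the low part of $v_{n_k}$ at $t_{n_5}$ has at least a quarter of its $E$-norm, and depth at most $j+2$. Hence $\alpha_{n_5}\ge\alpha_{n_k}/16$. The cells are distinct, so $k\le10$.

If the indices belong to distinct groups, then $t_{n_4},\dots,t_{n_{k-1}}$ lie in distinct blocks. They all lie between $\rho(v_{n_k})$ and the number $r_*$ of the last group. Hence $k\le j+5$. These two bounds give the assertion.

*Proof for $p=1$.* Take a vector $x_n$ on $\operatorname{supp}f_n$ with $J^*(t_n,x_n)=\langle f_n,x_n\rangle=1$. Delete its entries below $r_n/2$; this leaves $\langle f_n,x_n\rangle\ge1/2$. Every nonzero vector on $\operatorname{supp}x_n$ now has $\rho\ge r_n/2$.

Split $u\chi_{\operatorname{supp}x_n}=a_n+b_n$ at $t_n$. Then $\langle u,x_n\rangle\le\|a_n\|_E+t_n\|b_n\|_1$. The first terms have bounded cost, since $a_n$ is localized at $t_n$ in $[r_n/2,t_n]$.

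As $b_m$ is $t_m$-high, duality gives $\|\chi_{\operatorname{supp}b_m}\|_{E^*}\le1/t_m$. Hence $\sum_{m\ge n}b_m$ is $(t_n/2)$-high, and
$$\sum_{m\ge n}\|b_m\|_1\le\gamma_n:=\sup\{\|v\|_1:v\le u,\ v\text{ is }(t_n/2)\text{-high}\}.$$
The $\gamma_n$ are nonincreasing. Form dyadic cells for the nonzero $\gamma_n$. As before, it suffices to treat a sequence with one term $t_n\gamma_n$ in each cell.

Choose a $(t_n/2)$-high $v_n\le u$ with $\|v_n\|_1\ge\gamma_n/2$, and choose $s'_n$ with $K(s'_n,v_n)=s'_n\|v_n\|_1/4$. The low part $v'_n$ of $v_n$ at $s'_n$ has $K(t_n,v'_n)\ge t_n\|v_n\|_1/4$. It is localized at $t_n$ in $[t_n/4,s'_n]$. If $t_m\le s'_n/4$, the high part of $v_n$ at $t_m/2$ shows that $\gamma_m\ge\gamma_n/16$. So each of these intervals contains boundedly many of the selected $t_m$, and the intervals have bounded multiplicity. ∎

**Theorem 4.5.** *Let $E$ be any Köthe sequence space. Let $F$ be a weighted $\ell_p$-space, $1\le p\le\infty$, up to equivalence of norms. Then $(E,F)$ is a Calderón couple if and only if it satisfies (S).*

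*Proof.* Necessity follows from Theorem 3.2. For sufficiency we may take $F=\ell_p$. Let $(f_n,h_n)$ be a separated system, normalized so that
$$\pi(f_n,h_n)=K(t_n,f_n)=K^*(t_n,h_n)=1,\qquad t_n\in[r_n,s_n].$$
Proposition 4.1 gives functionals $x_n$. Applied to $(E^*,\ell_q)$ and the points $1/t_n$, it gives vectors $y_n$ with $\langle y_n,h_n\rangle\gtrsim1$. Put $Tu=\sum\langle u,x_n\rangle y_n$. Then $\langle Tf_n,h_n\rangle\gtrsim1$.

Pair an $m$-simple sequence for $u$ with an $m'$-simple sequence for $w$. The unions of the corresponding intervals have multiplicity at most $m+m'\le2mm'$. By Corollary 2.3 the pairing is $\lesssim mm'\|u\|_Z\|w\|_{Z^*}$ for $Z=E,F$. Both $(\langle u,x_n\rangle)$ and $(\langle y_n,w\rangle)$ have bounded cost, so $\|T\|\lesssim1$. Apply Theorem 3.2. ∎

In this setting the case $Z=F$ of (S) follows from Hölder's inequality, since $\pi(u,w)\le\|u\|_F\|w\|_{F^*}$. Only $Z=E$ has to be checked.

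## 5. Calderón couples of r.i. spaces

Let $X,Y$ be r.i. spaces on $[0,1]$, $[0,\infty)$ or $\mathbb N$. By [7, Proposition 5.2], $(X,Y)$ is a Calderón couple if and only if $(E_X,E_Y)$ is one. Theorems 3.2 and 4.5 therefore give the following.

**Theorem 5.1.** *A pair $(X,Y)$ of r.i. spaces is a Calderón couple if and only if $(E_X,E_Y)$ satisfies (AS).*

**Theorem 5.2.** *Let $X$ be any r.i. space and $1\le p\le\infty$. Then $(X,L_p)$ is a Calderón couple if and only if there is $C$ such that*
$$\sum\pi(u_n,w_n)\le C\Big\|\sum u_n\Big\|_{E_X}\Big\|\sum w_n\Big\|_{E_X^*}$$
*for every separated system of $(E_X,E_{L_p})$. The same holds with $L_p$ replaced by any $Y$ for which $E_Y$ is a weighted $\ell_p$-space, such as a Lorentz space $L_{r,p}$ with $1<r<\infty$.*

At $p=1$ the answer can also be put in Kalton's terms, without the concavity assumption of [7].

**Corollary 5.3.** *For any r.i. function space $X$, the pair $(L_1,X)$ is a Calderón couple if and only if $X$ is compressible.*

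*Proof.* Since (AS) is self-dual, the condition is that $(X^*,L_\infty)$ be a Calderón couple. By [7, Theorem 5.4] this means that $X^*$ is stretchable. By [7, Proposition 2.1] that is equivalent to compressibility of $X$. ∎

## 6. The shift inequality is not sufficient in general

We construct a pair in which separated vectors are averages of vectors living at lower scales. A single step of the construction gains only a factor two. Condition (S) cannot detect the accumulation of these factors, but a linear operator must.

Let $L=M2^M$. Form a list of $L$ numbers containing $2^{M-i}$ copies of $2^i$ for $1\le i\le M$, and otherwise zeros. Let $\Pi$ be the uniform probability space of the $L!$ permutations of its positions, and let $\xi_x$ be the $x$-th entry of the permuted list. Then
$$L^{-1}\sum_x\xi_x\equiv1,\qquad\mathbb P(\xi_x\ne0)\le1/M,\qquad\mathbb P(\xi_x>\tau)\le2/(M\tau).$$
For $\eta>0$ and $\phi\ge0$ on $\Pi$, let $\omega(\phi)$ be the minimum of $\sum_x(\mathbb E\phi_x+\eta b_x)$ over representations $\phi=\sum\phi_x$ in which $\phi_x$ is a function of $\xi_x$ and $0\le\phi_x\le b_x\xi_x$. The functional $\omega$ is sublinear, $\mathbb E\phi\le\omega(\phi)$, and $\omega(\xi_x)\le1+\eta$.

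**Lemma 6.1.** *Given $\eta,\epsilon>0$, the following holds for all large $M$. If $\omega(\phi)<\infty$, then $\phi\le\theta+\phi'+\phi''$, where $\theta\ge0$ is a constant, $\phi',\phi''\ge0$, and*
$$\theta+\omega(\phi')\le\omega(\phi),\qquad\mathbb P(\phi'\ne0)\le\epsilon,\qquad\mathbb E\phi''\le\epsilon\,\omega(\phi).$$

*Proof.* Suppose $\omega(\phi)=1$ and take a minimal representation. Put $\phi'=\sum\phi_x\chi_{\{b_x\xi_x>M^{-1/2}\}}$ and $\theta=\mathbb E(\phi-\phi')$. Then $\omega(\phi')\le1-\theta$ and $\mathbb P(\phi'\ne0)\le2/(\eta\sqrt M)$.

The summands $\psi_x$ of $\phi-\phi'$ are at most $M^{-1/2}$. For $x\ne y$ they satisfy $\mathbb E\psi_x\psi_y\le\frac L{L-1}\mathbb E\psi_x\,\mathbb E\psi_y$. So their sum has variance at most $M^{-1/2}+1/(L-1)$. Take $\phi''=|\phi-\phi'-\theta|$. ∎

Our spaces will be modelled on the negative integers $\mathbb Z_-$. We use auxiliary indices $k\ge0$, called *scales*, and integers $1=n_0<n_1<\cdots$ whose successive ratios are integers at least $2^{10}$. Put
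$$|v|_k=32^{-k}\max(\|v\|_1,\ n_k\|v\|_\infty).$$

**The trees.** Fix $d\ge2$. Put $\eta=1/d$, and let $p=p_d$ be conjugate to $d$. We shall choose $M_j$, and $L_j=M_j2^{M_j}$, for $0\le j<d$.

A *node* of height $0$ is an interval $\{G,G+1\}$ of scales, and $G+1$ is called a *leaf*. A node of height $j\ge1$ is an interval consisting of one scale $G$ followed by $L_{j-1}+1$ nodes of height $j-1$, its *children*. In both cases the first scale $G=G(P)$ is the *gap* of the node $P$. Take one node $\Lambda_d$ of height $d$, the *root*. The roots $\Lambda_2,\Lambda_3,\dots$ are consecutive and partition the scales.

Each non-root node $P$ of height $j$ receives its own copy $\Pi_P$ of $\Pi$, with $M=M_j$. Its variables $\xi_{P,P'}$ are indexed by the $L_j$ siblings $P'$ of $P$.

Each leaf $k$ receives two sets $\Omega_k,\Omega'_k\subset\mathbb Z_-$ of size $4n_k$. All these sets are disjoint. Put $f_k=32^k\chi_{\Omega_k}/(4n_k)$, so that $|f_k|_k=1$. Map $\Omega_k$, with fibres of equal size, onto the product of the $\Pi_P$ over the non-root nodes containing $k$. Functions on $\Pi_P$ then act as multipliers on $\Omega_P=\bigcup_{k\in P}\Omega_k$.

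Define finite sets $\mathcal V_P$ of vectors. At height $0$, $\mathcal V_P=\{f_k\}$, where $k$ is the leaf of $P$. At greater heights, $\mathcal V_P$ consists of all
$$v\,\xi_{Q,Q'}+v'\xi_{Q',Q}\qquad(Q\ne Q'\text{ children of }P,\ v\in\mathcal V_Q,\ v'\in\mathcal V_{Q'}).\tag{8}$$
For non-root $P$, a *$P$-vector of weight $c$* is a sum $\sum_{v\in\mathcal V_P}v\phi_v$, with functions $\phi_v$ on $\Pi_P$ satisfying $\sum\omega(\phi_v)\le c$.

**The parameters.** At leaves and at root gaps put $n_{k+1}/n_k=2^{10}$. Choose the other parameters by induction on $j$. The choices at lower heights determine an integer $R_j\ge2$ which bounds
$$\#\mathcal V_P,\qquad\#\Omega_P/n_{G+1},\qquad32^{-G}\|v\|_1\quad(v\in\mathcal V_P)$$
for nodes $P$ of height $j$. Put $\epsilon_j=(100dR_j^3)^{-1}$. Choose $M_j\ge2d^d/\epsilon_j$ so that Lemma 6.1 holds for $\eta,\epsilon_j$. At gaps of height $j$ put $n_{G+1}/n_G=2^{10}R_jL_j!$.

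These ratios make the equal-fibre maps possible. They also ensure that each value of a $P$-vector is taken at least $R_jn_G$ times. Since $\|v\phi\|_1=\|v\|_1\mathbb E\phi$, a $P$-vector $z$ of weight $c$ satisfies
$$|z|_G\le R_jc,\qquad n_G\|z\|_\infty\le32^Gc.\tag{9}$$
Place the sets so that each $\Omega'_k$ misses every translate $\Omega_P+l$ with $P$ non-root of height $j$ and $2^{|l|/4}<R_j$. This is possible because each tree needs only a finite part of $\mathbb Z_-$.

A *resolution* of a vector $z$, with *profile* $e$, is a bound $z\le\sum_k(x_k+y_k)$ by vectors with the following properties.

- If $k$ is the gap of a non-root node $Q$ of height $j$, then $y_k$ is a $Q$-vector of some weight $c_k$, and $\#\operatorname{supp}y_k\le2R_j^2\epsilon_jn_{k+1}$.
- For every other $k$, $y_k=0$ and $c_k=0$.
- For all $k$, $|x_k|_k+c_k\le e(k)$.

**Lemma 6.2.** *Let $P$ be a non-root node of height $j$ with gap $G$. Put $\Psi_j=2(1+\eta)^{4j}\le2e^4$.*

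*(a) Every convex combination of $\mathcal V_P$ has a resolution with profile supported in $P\setminus\{G\}$, such that $\|e\|_p\le\Psi_j$ and $\sum8^{G-k}e(k)\le1$.*

*(b) Every $P$-vector of weight $1$ has a resolution with profile supported in $P$, such that $\|e\|_p\le(1+\eta)\Psi_j$, $\sum8^{G-k}e(k)\le1+\eta$, and $\#\operatorname{supp}y_G\le R_j^2\epsilon_jn_{G+1}$.*

*Proof.* We first deduce (b) from (a). Apply Lemma 6.1 to each $\phi_v$. Put $y_G=\sum v\phi'_v$, $x_G=\sum v\phi''_v$ and $\theta=\sum\theta_v$. Then $y_G$ has weight $1-\theta$ and the required support, while $|x_G|_G\le R_j\epsilon_j\le\eta$. Resolve $\sum\theta_vv$ by (a).

Statement (a) is clear at height $0$. Assume (b) at height $j-1$. A convex combination of the vectors (8) defines a probability on the pairs $\{Q,Q'\}$. Let $m_Q$ be the probability that the pair contains $Q$, so that $\sum m_Q=2$. The combination equals $\sum z_Q$, where $z_Q$ is a $Q$-vector of weight $(1+\eta)m_Q$.

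The set $H=\{Q:m_Q\ge\eta^d\}$ has at most $2d^d$ elements. Let $a$ and $b$ be the probabilities that both members, or exactly one member, of the pair lie in $H$. Then $a+b\le1$.

For $Q\in H$, consider the part of $z_Q$ coming from partners in $H$. It occupies at most a fraction $2d^d/M_{j-1}\le\epsilon_{j-1}$ of $\Omega_Q$. Add it unchanged to $y_{G(Q)}$. These parts have total weight $2(1+\eta)a$. Resolve all other parts by (b).

Since $(\sum_{Q\notin H}m_Q^p)^{1/p}\le2\eta$ and $\Psi_{j-1}\ge2$, we get
$$\|e\|_p\le2(1+\eta)a+(1+\eta)^2\Psi_{j-1}(b+2\eta)\le(1+\eta)^4\Psi_{j-1}.$$
Finally, $G(Q)>G$ gives $\sum8^{G-k}e(k)\le2(1+\eta)^2/8\le1$. ∎

**The spaces.** If $k$ is the gap of a non-root node $P$, put
$$N_k(u)=\inf\Big\{|x|_k+\sum_l2^{|l|/4}c_l:\ |u|\le x+\sum_l\tau_lz_l\Big\},$$
where $x$ is a vector, the sums are finite, and $z_l$ is a $P$-vector of weight $c_l$. For other $k$ put $N_k=|\cdot|_k$. By (9),
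$$32^{-k}n_k\|u\|_\infty\le N_k(u)\le|u|_k,\qquad N_k(\tau_{\pm1}u)\le2^{1/4}N_k(u).\tag{10}$$

On the set of scales define
$$S_0=\Big(\sum_d\ell_{p_d}(\Lambda_d)\Big)_{\ell_1},\qquad\|c\|_{S_1}=\sum8^{-k}|c_k|.$$
For finitely supported $u$ put
$$\|u\|_E=\inf\Big\{\|(N_k(v_k))_k\|_{S_0}:\ |u|\le\sum v_k\Big\},$$
the infimum being over finite sums of vectors. Define $\|u\|_F$ in the same way from $S_1$. These are norms by (10). Extending them by suprema over finite truncations gives Köthe sequence spaces.

For a vector $u$ put
$$a_k(u)=\max_{\#A<n_{k+1}}\ \min_{\#D<n_k}N_k(u\chi_{A\setminus D}).$$
The sequence $a(u)$ is finitely supported and increases with $u$.

**Lemma 6.3.** *Every vector $u$ is a sum of vectors $v_k$ with $N_k(v_k)\le a_k(u)$. Moreover $\|a(u)\|_{S_0}\lesssim\|u\|_E$ and $\|a(u)\|_{S_1}\lesssim\|u\|_F$.*

*Proof.* Start with $A=\operatorname{supp}u$ and a large $k$. Choose a minimizing $D\subset A$ and put $v_k=u\chi_{A\setminus D}$. Repeat with $D$ and $k-1$. At $k=0$ nothing remains, which proves the first assertion.

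Now let $u\le\sum v_k$ be any decomposition, and put $c_k=N_k(v_k)$. At each non-root gap take a bound for $v_k$ attaining $N_k(v_k)$ within a factor two. Resolve its terms $z_l$ by Lemma 6.2(b), and translate the resolutions by $l$.

Consider a resulting term $\tau_ly$, where $y$ is a $Q$-vector of weight $c$, and $Q$ has height $j$ and gap $m$. If $2^{|l|/4}\ge R_j$, then (9) gives $|\tau_ly|_m\le2^{|l|/4}c$, and we count this term with the $x$-terms. There are at most $9R_j$ other values of $l$, and at most $d$ non-root nodes contain $Q$. So the other terms at $m$ have total support at most $18dR_j^3\epsilon_jn_{m+1}$. We obtain
$$u\le\sum(x_m+y_m),\qquad|x_m|_m+N_m(y_m)\le c'_m,\qquad\#\operatorname{supp}y_m\le n_{m+1}/4.$$
Here $c'\le2c+2\sum_Pc_{G(P)}e^P$, and each $e^P$ satisfies the bounds of Lemma 6.2(b).

It follows at once that $\|c'\|_{S_1}\lesssim\|c\|_{S_1}$. In $\Lambda_d$, nodes of equal height are disjoint. Adding the $d$ heights by Hölder's inequality costs a factor $d^{1/d}\le2$. Thus also $\|c'\|_{S_0}\lesssim\|c\|_{S_0}$.

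To estimate $a_k(u)$, take
$$D=\bigcup_{m<k}\Big(\operatorname{supp}y_m\cup\{x_m>2^{k-m+2}\|x_m\|_1/n_k\}\Big).$$
Then $\#D<n_k$. Off $D$, the term with index $m<k$ has $|\cdot|_k$-norm at most $4\cdot16^{m-k}c'_m$. On a set of fewer than $n_{k+1}$ points, the term with index $m>k$ has $|\cdot|_k$-norm at most
$$32^{m-k}(n_{k+1}/n_m)c'_m\le2^{10}32^{k-m}c'_m,$$
by (10). Hence $a_k(u)\lesssim\sum_m16^{-|k-m|}c'_m$. The shifts $\tau_{\pm1}$ have norm at most $2$ on $S_0$ and at most $8$ on $S_1$, so the lemma follows. ∎

**Theorem 6.4.** *There are r.i. spaces $X,Y$ on $[0,1]$ such that $(E_X,E_Y)$ satisfies (S), but $(X,Y)$ is not a Calderón couple.*

*Proof.* We first establish both properties for the pair $(E,F)$ just constructed.

*The shift inequality holds.* The space $S_0$ has (RSP) with constant $3$. Indeed, the pairs $x_n<y_n$ contained in one $\Lambda_d$ are compared in $\ell_{p_d}$. Each $\Lambda_d$ meets at most two of the other pairs, so over those pairs $\sum\|y_n\|\le\sum\|x_n\|\le2\|\sum x_n\|$.

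Also $S_1$ has (LSP), and $\kappa_-(S_0)\kappa_+(S_1)\le1/4<1$. By [7, Theorem 4.5(a)], these three facts make $(S_0,S_1)$ a Calderón couple. So it satisfies (S).

Let $(u_n,w_n)$ be a separated system for $(E,F)$, with sums $u,w$ and with $\pi(u_n,w_n)$ attained at $t_n\in[r_n,s_n]$. Write $b_k(w)=N_k^*(w)$ for the dual norms. By duality, $\|w\|_{E^*}=\|b(w)\|_{S_0^*}$ and $\|w\|_{F^*}=\|b(w)\|_{S_1^*}$.

Lemma 6.3 gives $\langle v,w_n\rangle\le\langle a(v),b(w_n)\rangle$ and $J(t,a(v))\lesssim J(t,v)$. It also gives the first of the inequalities
$$K(t,u_n)\le K(t,a(u_n)),\qquad K^*(t,w_n)\lesssim K^*(t,b(w_n)),$$
and the second follows by duality. The right sides refer to $(S_0,S_1)$. Only the scales with $n_k\le\#\operatorname{supp}w$ enter the second inequality, so we truncate $b$ to those scales.

Consequently $a(u_n)\le a(u)$ and $b(w_n)\le b(w)$ are localized at $t_n$ in bounded enlargements of $[r_n,s_n]$. Corollary 2.3 for $(S_0,S_1)$, together with Lemma 6.3, gives (S) for $(E,F)$.

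*The Calderón property fails.* Let $k$ be a leaf. Then $J(8^k,f_k)\le1$. In a splitting of $f_k$, one part is at least $f_k/2$ on $2n_k$ points, and that part has $a_k\ge1/8$. By Lemma 6.3, $K(8^k,f_k)\gtrsim1$.

Put $h_k=32^{-k}\chi_{\Omega'_k}$. By (9) and the placement of $\Omega'_k$,
$$N_m^*(h_k)\le32^{m-k}\min(1,4n_k/n_m)\le4\cdot32^{-|m-k|}.\tag{11}$$
Hence $J^*(8^k,h_k)\lesssim1$. Testing against a copy of $f_k$ on $\Omega'_k$ gives $K^*(8^k,h_k)\ge1$. So $f_k$ and $h_k$ are localized at $8^k$ in intervals of bounded multiplicity.

Suppose $(E,F)$ is a Calderón couple, and fix $d$. Lemma 2.2, Theorem 3.2 and (1) give an operator $T$ with $\|T\|\lesssim1$ and the following property. For each leaf $k\in\Lambda_d$, it maps sequences on $\Omega_k$ to sequences on $\Omega'_k$, and $\langle Tf_k,h_k\rangle\ge1$.

Choose $V\in\mathcal V_{\Lambda_d}$ at random, selecting a uniformly distributed pair of children independently at each use of (8). Let $\mathcal L$ be the resulting set of $2^d$ leaves, and put $W=\sum_{k\in\mathcal L}h_k$. By (8), $\|V\|_E\le2(1+\eta)\le3$. By (11),
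$$\|W\|_{E^*}\lesssim\|\chi_{\mathcal L}\|_{S_0^*}=(2^d)^{1/d}=2.$$

Condition on $k\in\mathcal L$. Then $V\chi_{\Omega_k}=f_k\prod_P\xi_{P,P'}$, the product running over the non-root nodes containing $k$. The siblings $P'$ are independent and uniformly distributed. Since $L^{-1}\sum_x\xi_x\equiv1$, the conditional expectation of this vector is $f_k$. Therefore
$$2^d\le\sum_k\mathbb P(k\in\mathcal L)\langle Tf_k,h_k\rangle=\mathbb E\langle TV,W\rangle\lesssim1,$$
which is impossible for large $d$.

*Passage to r.i. spaces.* Give $E$ and $F$ the common weight $2^{n/2}$. By (10), both weighted spaces have $\kappa_-\le2^{-1/4}$ and $1\le\kappa_+\le2^{3/4}$. By [7, Proposition 5.1], a Köthe sequence space on $\mathbb Z_-$ with $\kappa_-<1\le\kappa_+<2$ equals $E_X$, up to equivalence of norms, for some r.i. space $X$ on $[0,1]$. This produces $X$ and $Y$. A common weight and equivalent norms affect neither (S) nor the Calderón property. ∎

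## References

1. S.V. Astashkin, L. Maligranda and K.E. Tikhomirov, New examples of K-monotone weighted Banach couples, arXiv:1206.1244.
2. S.V. Astashkin and P.G. Nilsson, S-decomposable Banach lattices, optimal sequence spaces and interpolation, arXiv:2308.00112.
3. Y. Brudnyi and N. Krugljak, *Interpolation functors and interpolation spaces*, North-Holland, 1991.
4. A.P. Calderón, Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz, Studia Math. 26 (1966) 273–299.
5. M. Cwikel, K-divisibility of the K-functional and Calderón couples, Ark. Mat. 22 (1984) 39–62.
6. M. Cwikel, P. Nilsson and G. Schechtman, *Interpolation of weighted Banach lattices. A characterization of relatively decomposable Banach lattices*, Mem. Amer. Math. Soc. 165 (2003), no. 787.
7. N.J. Kalton, Calderón couples of rearrangement invariant spaces, Studia Math. 106 (1993) 233–277; arXiv:math/9209217.
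8. B.S. Mityagin, An interpolation theorem for modular spaces, Mat. Sbornik 66 (1965) 473–482.
9. V.I. Ovchinnikov, The method of orbits in interpolation theory, Math. Reports 1 (1984), part 2.
10. J.W. Roberts, A compact convex set with no extreme points, Studia Math. 60 (1977) 255–266.
11. G. Sparr, Interpolation of weighted $L_p$-spaces, Studia Math. 62 (1978) 229–271.
12. K.E. Tikhomirov, K-monotone weighted couples of Banach lattices (Russian), Sibirsk. Mat. Zh. 52 (2011), no. 1.
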